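\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\title{Linear groups are generically homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A tuple of elements of a group is type-determined if its first-order properties characterize its orbit under the automorphism group. André showed that random tuples in hyperbolic groups are type-determined. We prove that this is true in every finitely generated linear group of characteristic zero, for tuples with sufficiently many entries, and we give a variant in positive characteristic. We also prove that virtually polycyclic groups are almost-homogeneous, and we construct an irreducible crystallographic group that is not homogeneous, which answers a question of André and Paolini.
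\end{abstract}

\maketitle

\section{Introduction}

The \emph{type} of a tuple $u=(u_1,\ldots,u_k)$ of elements of a group $G$ is the set of first-order formulas that it satisfies, and its \emph{$\exists$-type} consists of the existential ones. Automorphisms preserve types. The tuple $u$ is \emph{type-determined} (resp.\ \emph{$\exists$-type-determined}) if every tuple with the same type (resp.\ $\exists$-type) is the image of $u$ by an automorphism. The group is \emph{homogeneous} if all its tuples are type-determined, and \emph{almost-homogeneous} if the tuples of any given type form finitely many $\Aut(G)$-orbits.

Finitely generated free groups are homogeneous, by work of Nies \cite{Nie} in rank two and of Perin--Sklinos \cite{PS} and Ould Houcine \cite{OH} in general. Most surface groups are not \cite{PS}, and Dente-Byron and Perin \cite{DBP} characterized the homogeneous torsion-free hyperbolic groups. André \cite{And} proved that virtually free groups are almost-homogeneous. He also showed that in a hyperbolic group the failure of homogeneity is negligible: a random tuple is $\exists$-type-determined. More recently, André and Paolini \cite{AP} treated hyperbolic groups generated by torsion, affine Coxeter groups and some crystallographic groups. These results rest either on the shortening argument and JSJ decompositions, or on the explicit structure of virtually abelian groups.

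In this paper we consider all finitely generated linear groups. They include right-angled Artin groups, Coxeter groups, braid groups, arithmetic groups and polycyclic groups, together with all their finitely generated subgroups. Many of them are not finitely presented, and no structure theory for their endomorphisms is available. We are not aware of an earlier statement about homogeneity that applies to random tuples in all of them.

Let $\mu$ be a finitely supported probability measure on $G$ whose support generates $G$ as a semigroup. A \emph{random element of length $n$} is a product of $n$ independent elements of law $\mu$. A \emph{random $k$-tuple of length $n$} consists of $k$ independent such elements. Our main result is the following.

\begin{te}\label{main}
Let $G$ be a finitely generated linear group over a field of characteristic zero. There is an integer $k_0$ such that, for every $k\geq k_0$, a random $k$-tuple of length $n$ is $\exists$-type-determined with probability $1-O(1/n)$.
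\end{te}

If $G\leq \GL_d(K)$ is generated by $r$ elements, one can take
\[k_0=k_0(r,d)=4(4rd^2+1)^2.\]
In general the subgroup generated by a random tuple has infinite index, however large $k$ is, so the theorem is not a statement about generating tuples. It is also uniform in the group, in the following sense.

\begin{te}\label{uniform}
Let $k\geq k_0(r,d)$, and let $(w_1,\ldots,w_k)$ be a random $k$-tuple of length $n$ in the free group $\mathbf{F}_r$. The following holds with probability $1-O(1/n)$: for every $g=(g_1,\ldots,g_r)\in \GL_d(\C)^r$, the tuple $(w_1(g),\ldots,w_k(g))$ is $\exists$-type-determined in $\langle g_1,\ldots,g_r\rangle$.
\end{te}

In positive characteristic, Theorem \ref{main} remains true if the finite normal subgroups of $G$ have bounded order. Without any assumption we obtain the following variant, which uses equations only.

\begin{te}\label{anychar}
Let $G\leq\GL_d(K)$ be generated by $r$ elements, where $K$ is any field, and suppose that $\mu(1)>0$. Let $p_{n,k}$ be the probability that a random $k$-tuple of length $n$ is determined up to automorphism by the positive existential formulas that it satisfies. There is a constant $M$ such that $\liminf_n p_{n,k}\geq 1-M2^{-k}$ for all $k\geq k_0(r,d)$.
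\end{te}

\subsection*{The role of the hypotheses}
In a hyperbolic group one can take $k_0=1$. For linear groups, $k_0$ has to depend on the group.

\begin{prop}\label{cryst}
For every $m\geq 1$ there is a crystallographic group $G_m=L\rtimes\Z/23\Z$, with $L\simeq\Z^{22m}$, such that:
\begin{enumerate}
\item $G_1$ is irreducible and is not homogeneous;
\item in $G_{k+2}$, no $k$-tuple with an entry outside $L$ is type-determined.
\end{enumerate}
\end{prop}

The first item answers negatively the question of André and Paolini \cite{AP} whether irreducible split crystallographic groups are homogeneous. Next, linearity cannot simply be dropped from Theorem \ref{main}, even in the presence of negative curvature.

\begin{prop}\label{nonlinear}
There is a finitely generated acylindrically hyperbolic group in which, for every $k\geq1$, the probability that a random $k$-tuple of length $n$ is $\exists$-type-determined tends to $0$.
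\end{prop}

\subsection*{Almost-homogeneity}
Myasnikov and Romanovskii \cite{MR} proved that a virtually polycyclic group is determined by the set of types that it realizes. For these groups, which are linear over $\Z$, we can deal with all tuples.

\begin{te}\label{poly}
Virtually polycyclic groups are almost-homogeneous.
\end{te}

This was known for irreducible split crystallographic groups \cite{AP}, with a uniform bound on the number of orbits. Our proof does not give a uniform bound. It follows the arithmetic method of Grunewald, Pickel and Segal \cite{GPS}.

\begin{rque}
We do not characterize the homogeneous linear groups, nor the homogeneous hyperbolic groups. Theorem \ref{main} does not contain André's theorem either, since the latter holds for all $k\geq 1$ and does not assume linearity. We do not know whether $k_0=1$ is enough for acylindrically hyperbolic linear groups.
\end{rque}

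\subsection*{Strategy for proving generic homogeneity}
If $u$ and $v$ have the same $\exists$-type, there are endomorphisms sending $u$ to $v$ and $v$ to $u$. The problem is therefore to understand the endomorphisms that fix $u$. In \cite{And} they are controlled by the relative co-Hopf property, together with the theorem of Guirardel and Levitt \cite{GL} that a hyperbolic group does not split relative to a random element. We replace both by a statement about representations, valid for every finitely generated group.

\begin{de}
A tuple $u$ of elements of $G$ is \emph{determining} for $\GL_d(K)$ if there is a subgroup $H$ of finite index in $G$ such that any two homomorphisms $G\to\GL_d(K)$ that agree on $u$ agree on $H$.
\end{de}

\begin{te}\label{key}
Let $G$ be any group generated by $r$ elements, let $K$ be a field, and let $k\geq k_0(r,d)$. A random $k$-tuple of length $n$ is determining for $\GL_d(K)$ with probability $1-O(1/n)$.
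\end{te}

The difficulty is that the two representations may depend on the tuple. We impose the equations $\rho(u_i)=\rho'(u_i)$ a few at a time on the variety of pairs $(\rho,\rho')$. At each stage there are only polynomially many irreducible components, by Bézout's inequality. On the other hand, a random walk has polynomially small probability of lying in a given subgroup of infinite index, uniformly in the subgroup. A bounded number of new equations therefore cuts all relevant components at once. The idea of combining Bézout's inequality with a drop in dimension to find test points for a whole algebraic family is due to Heintz and Schnorr \cite{HS}, in the setting of polynomial identity testing.

\tableofcontents

\section{Preliminaries}

\subsection{First-order logic}
We use the language of groups, without parameters. An \emph{existential formula} has the form $\exists x\,\varphi(x,y)$ with $\varphi$ quantifier-free. It is \emph{positive} if $\varphi$ is built from equations using only $\wedge$ and $\vee$.

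A subgroup $B\leq A$ is \emph{existentially closed} if every existential formula with parameters in $B$ that holds in $A$ holds in $B$. Equivalently, $A$ embeds into an ultrapower of $B$ by a map that extends the diagonal embedding of $B$.

\subsection{Endomorphisms of linear groups}
Let $G\leq \GL_d(K)$ be generated by $s=(s_1,\ldots,s_r)$. We identify an endomorphism $f$ with the tuple $f(s)\in G^r$. The next lemma is classical; its second part goes back to Hirshon \cite{Hir} for residually finite groups.

\begin{lemme}\label{noether}
\begin{enumerate}
\item There is a finite system of equations $\Sigma(x)=1$ whose solutions in $G^r$ are exactly the endomorphisms of $G$.
\item An endomorphism whose image has finite index has finite kernel. A surjective endomorphism is an automorphism.
\end{enumerate}
\end{lemme}

\begin{proof}
The solution set in $G^r$ of a system of equations is the intersection of $G^r$ with a Zariski closed subset of $\GL_d(K)^r$. Hence descending chains of solution sets stabilize. Applying this to the relations of $G$ gives (1).

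Let $f$ be an endomorphism, and let $V_i$ be the set of endomorphisms that kill $\ker f^i$. The $V_i$ form a descending chain of solution sets, so $V_i=V_{i+1}$ for some $i$. Since $f^i\in V_i$, we get $\ker f^{i+1}=\ker f^i$. Thus $\ker f$ meets $f^i(G)$ trivially, and
\[|\ker f|\leq [G:f^i(G)]\leq [G:f(G)]^i.\qedhere\]
\end{proof}

\begin{lemme}\label{endo}
Let $u,v\in G^k$ have the same $\exists$-type, and let $E\subset G\setminus\{1\}$ be finite. There is an endomorphism $f$ of $G$ with $f(u)=v$ and $E\cap\ker f=\varnothing$. If $E$ is empty, it is enough that $u$ and $v$ satisfy the same positive existential formulas.
\end{lemme}

\begin{proof}
Write each $u_i$ and each $e\in E$ as a word in $s$. The formula
\[\exists x\ \Big(\Sigma(x)=1\ \wedge\ \bigwedge_{i}y_i=u_i(x)\ \wedge\ \bigwedge_{e\in E}e(x)\neq1\Big)\]
holds for $y=u$, with $x=s$. So it holds for $y=v$, and any witness $x$ is a suitable endomorphism.
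\end{proof}

\subsection{Random walks and subgroups of infinite index}
Let $G$ be any finitely generated group, and let $g_n$ be a random element of length $n$. The following estimate is an instance of Nash's method. What matters is that the constant does not depend on the subgroup.

\begin{lemme}\label{walk}
There is a constant $C=C(\mu)$ such that $\mathbb{P}(g_n\in H)\leq Cn^{-1/4}$ for every $n\geq1$ and every subgroup $H$ of infinite index.
\end{lemme}

\begin{proof}
Choose $p\geq1$ such that the support $S$ of $\nu=\mu^{*p}$ contains $1$. Every element of $G$ is a product of elements of the support of $\mu$. Grouping the factors $p$ at a time shows that $\langle S\rangle$ has finite index in $G$. Hence all $\langle S\rangle$-orbits in $X=G/H$ are infinite.

Let $\varphi$ be a finitely supported probability distribution on $X$. Put $a=\|\varphi\|_2^2$ and $m=\max\varphi$, so that $a\leq m$. With $c=(\min_S\nu)^2$ we have
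\[
\|\varphi\|_2^2-\|\nu*\varphi\|_2^2=\frac12\sum_{s,t\in S}\nu(s)\nu(t)\|s\varphi-t\varphi\|_2^2\ \geq\ c\sum_{s\in S}\sum_{x\in X}\big(\varphi(sx)-\varphi(x)\big)^2.
\]
At most $2/m$ points satisfy $\varphi>m/2$, and every component of the Schreier graph of $S$ on $X$ is infinite. So there is a simple path of length at most $2/m$ from a point where $\varphi=m$ to a point where $\varphi\leq m/2$. By the Cauchy--Schwarz inequality along this path, the last double sum is at least $m^3/8\geq a^3/8$.

Now let $\varphi_n$ be the law of $g_nH$, and put $a_i=\|\varphi_{ip}\|_2^2$. We have shown that $a_{i+1}\leq a_i(1-ca_i^2/8)$, whence $a_{i+1}^{-2}\geq a_i^{-2}+c/4$. Since $a_0=1$, it follows that $a_i^{-2}\geq c(i+1)/4$. Convolution by $\mu$ does not increase the $\ell^2$-norm, so for $i=\lfloor n/p\rfloor$ we obtain
\[\mathbb{P}(g_n\in H)\leq\|\varphi_n\|_2\leq a_i^{1/2}\leq\big(4p/(cn)\big)^{1/4}.\qedhere\]
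\end{proof}

\subsection{Counting irreducible components}
We use the following form of Bézout's inequality \cite{Hei}.

\begin{lemme}\label{bezout}
Over an algebraically closed field, the common zero set in $\mathbb{A}^D$ of a family of polynomials of degree at most $\Delta$, where $\Delta\geq1$, has at most $\Delta^D$ irreducible components.
\end{lemme}

Indeed, the sum of $\deg(Z)\Delta^{\dim Z}$ over the components $Z$ equals $\Delta^D$ for the whole space, and it does not increase when one intersects with a hypersurface of degree at most $\Delta$.

\section{Random tuples determine representations}

Two examples explain the form of Theorem \ref{key}. In $G=\Z$, the entries of a random tuple are all divisible by $3$ with probability bounded away from $0$ (say if $\mu(0)>0$). They then fail to distinguish a character of order $3$ from the trivial one, so passing to a subgroup of finite index is unavoidable. In $G=\mathbf{F}_r$, a tuple with fewer than $r$ entries is killed by an epimorphism onto $\Z$, so it is not determining for $\GL_1(\C)$.

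\begin{proof}[Proof of Theorem \ref{key}]
We may assume that $K$ is algebraically closed. Let $s_1,\ldots,s_r$ generate $G$, and put $D=4rd^2$. We encode a pair $(\rho,\rho')$ of homomorphisms $G\to\GL_d(K)$ by the matrices $\rho(s_i^{\pm1})$ and $\rho'(s_i^{\pm1})$. The pairs then form a closed subset $Y$ of $\mathbb{A}^D$. By Hilbert's basis theorem, there is $\ell\geq1$ such that $Y$ is defined by polynomials of degree at most $\ell$. We also take $\ell$ larger than the word length of every element in the support of $\mu$. If $g$ is a random element of length $n$, the condition $\rho(g)=\rho'(g)$ is given by polynomials of degree at most $\ell n$.

For a subset $Z\subset Y$, consider the subgroup
\[E(Z)=\{g\in G\mid \rho(g)=\rho'(g)\text{ for all }(\rho,\rho')\in Z\}.\]
We call $Z$ \emph{bad} if $E(Z)$ has infinite index in $G$. A subset of $Y$ that contains a bad set is bad.

Adding entries to a determining tuple keeps it determining, so we may assume that $k=4(D+1)^2$. Divide the random tuple $u$ into $D+1$ blocks of $4(D+1)$ entries each. For $0\leq i\leq D+1$, let $Y_i\subset Y$ be the closed set of pairs that agree on the first $i$ blocks. By Lemma \ref{bezout}, it has at most $(\ell n)^D$ irreducible components.

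We say that block $i+1$ \emph{fails} if all its entries belong to $E(Z)$ for some bad irreducible component $Z$ of $Y_i$. The set $Y_i$ depends only on the first $i$ blocks. Conditioning on them and using Lemma \ref{walk}, we see that block $i+1$ fails with probability at most
\[(\ell n)^D\big(Cn^{-1/4}\big)^{4(D+1)}=\ell^DC^{4(D+1)}/n.\]
Hence, with probability $1-O(1/n)$, no block fails. Assume this from now on.

We claim that every bad component of $Y_i$ has dimension at most $D-i$. This is clear for $i=0$. A bad component $Z'$ of $Y_{i+1}$ is contained in a component $Z$ of $Y_i$, which is bad as well. Some entry of block $i+1$ lies outside $E(Z)$, so $Z$ is not contained in $Y_{i+1}$. Thus $Z'$ is a proper closed subset of the irreducible set $Z$, and $\dim Z'<\dim Z$. The claim follows by induction.

In particular, $Y_{D+1}$ has no bad component. The group $H=E(Y_{D+1})$ is the intersection of the groups $E(Z)$ over the finitely many components $Z$ of $Y_{D+1}$, so it has finite index. Any two representations that agree on $u$ form a point of $Y_{D+1}$, and therefore agree on $H$.
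\end{proof}

\section{Generic homogeneity in linear groups}

In this section $G$ is a finitely generated subgroup of $\GL_d(K)$, and ``determining'' refers to $\GL_d(K)$. If an endomorphism $h$ of $G$ fixes a determining tuple, then $h$ and the inclusion are two representations that agree on this tuple. Consequently \emph{$h$ is the identity on a subgroup of finite index}.

\subsection{Characteristic zero}

\begin{prop}\label{det}
Suppose that the finite normal subgroups of $G$ have bounded order. Then every determining tuple is $\exists$-type-determined.
\end{prop}

\begin{proof}
The product of two finite normal subgroups is finite and normal, so $G$ has a largest finite normal subgroup $T$. Let $u$ be determining, and let $v$ have the same $\exists$-type. By Lemma \ref{endo}, there are endomorphisms $f$ and $f'$, both injective on $T$, such that $f(u)=v$ and $f'(v)=u$. The endomorphism $h=f'\circ f$ fixes $u$, so it is the identity on a subgroup $H$ of finite index.

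The kernel of $f$ meets $H$ trivially, so it is finite. The image of $f'$ contains $H$, so the kernel of $f'$ is finite by Lemma \ref{noether}. Both kernels are then contained in $T$, and hence are trivial. Thus $h$ is injective, and
\[[h(G):H]=[h(G):h(H)]=[G:H].\]
It follows that $h$ is onto. Hence $f'$ is an automorphism, and so is $f=f'^{-1}\circ h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
By Selberg's lemma, a finitely generated linear group of characteristic zero is virtually torsion-free. So its finite subgroups have bounded order, and Theorem \ref{main} follows from Theorem \ref{key} and Proposition \ref{det}.

For Theorem \ref{uniform}, apply Theorem \ref{key} to $\mathbf{F}_r$. With probability $1-O(1/n)$, the tuple $(w_1,\ldots,w_k)$ is determining for $\GL_d(\C)$. Representations of a quotient of $\mathbf{F}_r$ pull back to $\mathbf{F}_r$, and subgroups of finite index map to subgroups of finite index. So the image of the tuple in any quotient of $\mathbf{F}_r$ is determining, and Proposition \ref{det} applies.
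\end{proof}

\subsection{Arbitrary characteristic}
We need to know that the subgroup of finite index on which $h$ is the identity can be chosen once and for all.

\begin{lemme}\label{fixed}
There is a normal subgroup $G_2$ of finite index in $G$ with the following property: an endomorphism that is the identity on some subgroup of finite index is the identity on $G_2$.
\end{lemme}

\begin{proof}
Let $G_1$ be the intersection of $G$ with the identity component of its Zariski closure, and put $b=[G:G_1]$. The Zariski closure of any subgroup of finite index in $G$ contains $G_1$. So the centralizer in $G$ of such a subgroup is contained in $\Phi=C_G(G_1)$.

The elements of finite order in $G$ have order dividing some integer $e$. Indeed, their eigenvalues are roots of unity of degree at most $d$ over a finitely generated field, and there are finitely many of those. Their unipotent parts are trivial in characteristic zero, and have order dividing $p^d$ in characteristic $p$.

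Let $G'$ be the intersection of all subgroups of index at most $b$ in $G_1$. Let $G_2$ be generated by the commutators and the $e$-th powers of $G'$. Both groups are normal and of finite index in $G$.

Suppose that $h$ is the identity on a subgroup $H$ of finite index, which we may take to be normal. Put $c(g)=g^{-1}h(g)$. For $x\in H$ we have
\[h(g)xh(g)^{-1}=h(gxg^{-1})=gxg^{-1},\]
so $c(g)$ centralizes $H$ and belongs to $\Phi$. The identity $c(gg')=g'^{-1}c(g)g'\,c(g')$ then shows that $c$ restricts to a homomorphism $G_1\to\Phi$. Its image is finite, because $c$ is trivial on $H$. The group $\Phi\cap G_1$ is abelian and has index at most $b$ in $\Phi$. Therefore $c(G')$ is an abelian group of exponent dividing $e$, and $c$ is trivial on $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anychar}]
Suppose that $u$ is determining and that its image generates the finite group $G/G_2$. An endomorphism that fixes $u$ is the identity on $G_2$ by Lemma \ref{fixed}, hence on $G$. Let $v$ satisfy the same positive existential formulas as $u$. Lemma \ref{endo} gives endomorphisms with $f(u)=v$ and $f'(v)=u$, and then $f'\circ f=\mathrm{id}$. By Lemma \ref{noether} the map $f'$ is an automorphism, and so is $f$.

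Since $\mu(1)>0$, the image of the random walk in $G/G_2$ converges to the uniform distribution. The probability that $u$ fails to generate $G/G_2$ therefore has limit at most $M2^{-k}$, where $M$ is the number of maximal subgroups of $G/G_2$. We conclude by Theorem \ref{key}.
\end{proof}

\begin{rque}
If every non-trivial conjugacy class of $G$ is infinite, the group $\Phi$ above is trivial. Then, with probability $1-O(1/n)$, the identity is the only endomorphism of $G$ that fixes a random $k$-tuple, for $k\geq k_0$. Compare with the results of \cite{GL} on automorphisms of free and relatively hyperbolic groups that preserve a random subgroup.
\end{rque}

\section{Two counterexamples}

\subsection{Crystallographic groups}
As in \cite{AP}, we use Oger's theorem \cite{Oge} that a finitely generated virtually abelian group $G$ is an elementary subgroup of its profinite completion $\widehat G$. Two tuples of $G$ in the same $\Aut(\widehat G)$-orbit thus have the same type in $G$.

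\begin{proof}[Proof of Proposition \ref{cryst}]
Let $\zeta$ be a primitive $23$rd root of unity, and let $\mathcal{O}=\Z[\zeta]$. This ring has class number $3$ (see \cite{Was}). Fix a non-principal ideal $I$. The product of the $22$ Galois conjugates of $I$ is principal, whereas $I^{22}$ is not. So there is a Galois automorphism $\sigma:\zeta\mapsto\zeta^a$ that does not fix the class of $I$.

Put $L=\mathcal{O}^{m-1}\oplus I$ and $G_m=L\rtimes\langle t\rangle$, where $t$ has order $23$ and acts by multiplication by $\zeta$. The action is faithful, so $G_m$ is a split crystallographic group. For $m=1$, the representation $L\otimes\Q=\Q(\zeta)$ is irreducible. The elements outside $L$ have order $23$, so $L$ is characteristic.

No automorphism of $G_m$ induces $t\mapsto t^a$ on $G_m/L$. Indeed, such an automorphism would restrict to a $\sigma$-semilinear bijection of $L$. It would then induce a $\sigma$-semilinear bijection of $\bigwedge^m_{\mathcal{O}}L\simeq I$, and $\sigma(I)$ would be isomorphic to $I$.

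Now suppose that $L=L_0\oplus L_1$ as an $\mathcal{O}$-module, with $L_0$ free and possibly zero. The ring $\widehat{\mathcal{O}}=\mathcal{O}\otimes\widehat{\Z}$ is a product of discrete valuation rings, so $\widehat{L}_1$ is free over it. Extend a basis of $L_0$ to a basis of $\widehat L$. Applying $\sigma$ to the coordinates and sending $t$ to $t^a$ defines an automorphism $\alpha$ of $\widehat G_m=\widehat L\rtimes\langle t\rangle$ that preserves $L_0\rtimes\langle t\rangle$.

Let $u$ be a tuple in $L_0\rtimes\langle t\rangle$ with an entry outside $L$. Then $\alpha(u)$ is a tuple of $G_m$ with the same type as $u$. An automorphism of $G_m$ sending $u$ to $\alpha(u)$ would induce $t\mapsto t^a$ on $G_m/L$. Hence $u$ is not type-determined.

Taking $m=1$, $L_0=0$ and $u=t$ proves (1). For (2), write $u_i=x_it^{e_i}$ with $x_i\in L$. The saturation $M$ of the submodule spanned by $x_1,\ldots,x_k$ has rank at most $k$. So $L=M\oplus M'$, with $M'$ projective of rank at least $2$. By Steinitz's theorem, $M'$ has a direct summand $J$ of rank one such that $M\oplus J$ is free. We take $L_0=M\oplus J$.
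\end{proof}

\subsection{A free product}
We rely on two results. First, Harrison-Trainor and Ho \cite{HH} constructed a finitely generated group $S$ with an injective endomorphism $\iota$ whose image is a proper existentially closed subgroup. Second, Björklund and Hartnick \cite{BH} proved a central limit theorem for quasimorphisms. For a quasimorphism $q$ and a finitely supported $\mu$, it states that there is $\lambda\in\mathbb{R}$ such that $(q(g_n)-\lambda n)/\sqrt n$ converges in law to a centered Gaussian. The variance is positive unless $|q-\lambda n|$ is bounded on the support of $\mu^{*n}$, uniformly in $n$.

In our setting, this exceptional case forces $\lambda=0$, since $1$ lies in the support of $\mu^{*n}$ for infinitely many $n$. It then forces $q$ to be bounded. So if $q$ is unbounded, $\mathbb{P}(q(g_n)=0)$ tends to $0$.

\begin{proof}[Proof of Proposition \ref{nonlinear}]
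Let $A=S\times\Z/3\Z$ and $B=\Z/2\Z=\langle b\rangle$. The group $P=A*B$ is acylindrically hyperbolic. Let $\beta$ be the injective endomorphism of $P$ that equals $\iota$ on $S$ and the identity on $\Z/3\Z$ and $B$. An embedding of $S$ into an ultrapower of $\iota(S)$, over $\iota(S)$, extends to an embedding of $P$ into the corresponding ultrapower of $\beta(P)$, because normal forms are preserved. Hence $\beta(P)$ is existentially closed in $P$, and every tuple $u$ has the same $\exists$-type as $\beta(u)$.

Suppose that $u$ is $\exists$-type-determined, so that $u=\gamma(\beta(u))$ for some $\gamma\in\Aut(P)$. The group $A$ is infinite, non-cyclic and freely indecomposable. By Kurosh's theorem, $\gamma(A)$ and $\gamma(B)$ are conjugates of $A$ and $B$. They generate $P$, so they fix adjacent vertices of the Bass--Serre tree. Thus $\gamma$ preserves $A$ and $B$ up to an inner automorphism. It follows that $u_1$ is conjugate into $A_0*B$ for some proper subgroup $A_0$ of $A$.

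Choose a finite generating set $\mathcal S$ of $A$ whose elements have non-trivial component in $\Z/3\Z$. Then $s\neq s^{-1}$ for $s\in\mathcal S$. Counting the syllables equal to $s$ in a normal form, minus those equal to $s^{-1}$, defines a quasimorphism of $P$ (see \cite{Rol}). Its homogenization $q_s$ is invariant under conjugation, and it is unbounded because $q_s(sb)=1$. It vanishes on $A_0*B$ whenever $s\notin A_0$. Therefore $q_s(u_1)=0$ for some $s\in\mathcal S$. By the central limit theorem, the probability of this event tends to $0$.
\end{proof}

\section{Almost-homogeneity in virtually polycyclic groups}

Let $G$ be virtually polycyclic. We first show that tuples of the same type are related, at each prime, by an automorphism of a rational completion of $G$. We then apply finiteness theorems for arithmetic groups. For standard facts on nilpotent and polycyclic groups we refer to \cite{Seg83}.

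\subsection{The rational completion}
The Fitting subgroup $F$ of $G$ is nilpotent, say of class at most $c$, and $G/F$ is virtually abelian. The group $F$ is definable: $x\in F$ if and only if all left-normed commutators of $c+1$ conjugates of $x$ are trivial.

For a group $H$, write $H^e$ for the subgroup generated by the $e$-th powers. If $H$ is finitely generated and virtually nilpotent, then $H^e$ has finite index, and each of its elements is a product of boundedly many $e$-th powers (see \cite[Chapter 2]{Seg09}). In particular, $H^e$ is definable in $H$.

Choose $e$ such that $N=F^e$ is torsion-free. The group $Q=G/N$ is virtually abelian. Choose $e'$ such that $Q_0=Q^{e'}$ is free abelian. The groups $N$ and $N^p$, and the preimage of $Q_0$, are definable in $G$.

Let $\mathbf N$ be the unipotent $\Q$-group whose group of rational points $N_\Q$ is the Mal'cev completion of $N$, and let $\mathfrak n$ be its Lie algebra. Denote by $\chi_g$ the characteristic polynomial of $g\in G$ acting on $\mathfrak n$. As $N$ acts trivially on the factors of the lower central series of $\mathfrak n$, the polynomial $\chi_g$ depends only on the image of $g$ in $Q$. Let $\Pi$ be the group of automorphisms of $Q$ that preserve the function $q\mapsto\chi_q$.

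\begin{lemme}\label{eigen}
The function $q\mapsto\chi_q$ is finite-to-one on $Q_0$, and the identity is the only element of $Q_0$ whose eigenvalues are all equal to $1$. The group $\mathrm{Inn}(Q)$ has finite index in $\Pi$.
\end{lemme}

\begin{proof}
The abelian group $Q_0$ acts on the direct sum of the lower central factors of $\mathfrak n$. This action is triangularizable over $\C$, and the diagonal entries define a homomorphism $\lambda:Q_0\to(\C^\times)^{\dim\mathfrak n}$. For the first two assertions, it is enough to show that $\lambda$ is injective.

Let $U$ be the preimage of $\ker\lambda$ in $G$. It is normal in $G$ and acts on $\mathfrak n$ by unipotent maps. By Kolchin's theorem it preserves a flag of rational subspaces, acting trivially on the successive quotients. These subspaces are $N$-invariant, so they are ideals, and they cut out a series of $N$ whose factors are centralized by $U$. Since $U/N$ is abelian, $U$ is nilpotent. Hence $U\leq F$, so $\ker\lambda$ is finite, and therefore trivial.

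It follows that the elements of $\Pi$ have finitely many restrictions to $Q_0$. Those that act trivially on both $Q_0$ and $Q/Q_0$ thus form a subgroup of finite index. They correspond to cocycles of $Q/Q_0$ with values in $Q_0$, and coboundaries give inner automorphisms. We conclude because $H^1(Q/Q_0,Q_0)$ is finite.
\end{proof}

For a field $R$ of characteristic zero and a group $N\leq G'\leq G$, put
\[G'_R=(\mathbf N(R)\rtimes G')/\{(n^{-1},n)\mid n\in N\}.\]
This is an extension of $G'/N$ by $\mathbf N(R)$, and it contains $G'$. For a prime $p$, let $N_{(p)}$ be the subgroup of elements of $N_\Q$ that have a power of exponent prime to $p$ in $N$. Put $G_{(p)}=N_{(p)}G\leq G_\Q$.

\begin{lemme}\label{local}
Let $u,v\in G^k$ have the same type, and let $\pi$ be a finite non-empty set of primes. There is an automorphism of $G_\Q$ that sends $u$ to $v$, preserves $N_\Q$, preserves $G_{(p)}$ for all $p\in\pi$, and induces an element of $\Pi$ on $Q$.
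\end{lemme}

\begin{proof}
Consider the following conditions on an endomorphism $f$ of $G$:
\begin{itemize}
\item[$\bullet$] $f(N)\leq N$;
\item[$\bullet$] $f(N)N^p=N$ for all $p\in\pi$;
\item[$\bullet$] $f$ induces a surjective endomorphism of $Q/Q_0$.
\end{itemize}
They are first-order conditions on the images of the generators of $G$, because $N$ is finitely generated, the subgroups involved are definable, and $N/N^p$ and $Q/Q_0$ are finite. The identity satisfies them. Since $G$ is finitely presented, the argument of Lemma \ref{endo} provides such an $f$ with $f(u)=v$.

For $p\in\pi$, the subgroup $f(N)$ has finite index prime to $p$ in $N$, since this is true modulo $[N,N]$ and $N$ is nilpotent. Comparing Hirsch lengths shows that $f$ is injective on $N$. So $f|_N$ extends to an automorphism of $N_\Q$, which preserves $N_{(p)}$ for $p\in\pi$. The associated automorphism of $\mathfrak n$ conjugates the action of $g$ to that of $f(g)$, whence $\chi_{f(g)}=\chi_g$.

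By Lemma \ref{eigen}, the endomorphism of $Q_0$ induced by $f$ is injective and has only finitely many distinct powers. It is therefore bijective. As $f$ also induces a bijection of $Q/Q_0$, it induces an element of $\Pi$. Consequently $f$ extends to an automorphism of $G_\Q$. For $p\in\pi$, the image of $G_{(p)}$ is a subgroup of $G_{(p)}$ that contains $N_{(p)}$ and maps onto $Q$, so it equals $G_{(p)}$.
\end{proof}

\subsection{Counting orbits}
We need the following results of Borel and Serre. The ring of finite adeles of $\Q$ is denoted by $\mathbb A_f$.

\begin{te}[\cite{Bor63,BS,Bor66}]\label{arith}
Let $\mathbf B$ be a linear algebraic $\Q$-group, let $\mathcal K=\prod_p\mathcal K_p$ be a compact open subgroup of $\mathbf B(\mathbb A_f)$, and let $\Lambda=\mathbf B(\Q)\cap\mathcal K$.
\begin{enumerate}
\item Suppose that $\mathbf B$ acts on a $\Q$-variety $X$, and let $x\in X(\Q)$. The points of $X(\Q)$ that lie in $\mathcal K_p\cdot x$ for every $p$ form finitely many $\Lambda$-orbits.
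\item The image of an arithmetic subgroup of $\mathbf B$ under a surjective $\Q$-morphism is arithmetic.
\end{enumerate}
\end{te}

Let us recall how the first item is obtained; compare \cite{GPS}. The points in question define classes in the Galois cohomology of the stabilizer of $x$ that are trivial at every prime. By \cite{BS}, they lie in finitely many $\mathbf B(\Q)$-orbits. Fix one such point $y$, with stabilizer $\mathbf S$. If $by=\kappa y$ with $b\in\mathbf B(\Q)$ and $\kappa\in\mathcal K$, then the class of $b^{-1}\kappa$ in $\mathbf S(\Q)\backslash\mathbf S(\mathbb A_f)/(\mathcal K\cap\mathbf S(\mathbb A_f))$ determines the $\Lambda$-orbit of $by$. This set of double cosets is finite by \cite{Bor63}.

\begin{proof}[Proof of Theorem \ref{poly}]
\emph{Step 1: reduction to automorphisms that are inner on $Q$.}
Fix a tuple $u_0$. For each $v$ of the same type, Lemma \ref{local} gives automorphisms sending $u_0$ to $v$, one for each set $\pi$. The group $\Pi/\mathrm{Inn}(Q)$ is finite, so one of its elements occurs for all $\pi$. Sort the tuples $v$ according to this element, and compose one automorphism with the inverse of another. We see that it is enough to fix a tuple $u$ and to prove that the tuples $v\in G^k$ with the following property form finitely many $\Aut(G)$-orbits.
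\begin{itemize}
\item[$(*)$] For every prime $p$, there is an automorphism $\alpha_p$ of $G_\Q$ that sends $u$ to $v$, preserves $N_\Q$ and $G_{(p)}$, and induces an inner automorphism of $Q$.
\end{itemize}

\emph{Step 2: the algebraic groups.}
For $N\leq G'\leq G$, let $\mathbf A_{G'}(R)$ be the group of automorphisms of $G'_R$ that restrict to an $R$-automorphism of $\mathbf N$ and induce the identity on $G'/N$. Such an automorphism $\alpha$ is determined by its restriction to $\mathbf N$ and by the elements $\alpha(s)s^{-1}\in\mathbf N(R)$, where $s$ ranges over a finite generating set of $G'$. The conditions on these data, and the composition law, are polynomial with rational coefficients. Thus $\mathbf A_{G'}$ is a linear algebraic $\Q$-group. It acts algebraically on each coset $\mathbf Ng$ with $g\in G'$.

Let $N_p$ be the closure of $N$ in $\mathbf N(\Q_p)$, and let $\mathcal K_p(G')$ be the stabilizer of $N_pG'$ in $\mathbf A_{G'}(\Q_p)$. This subgroup is compact and open. For almost all $p$ it is the group of $\Z_p$-points in exponential coordinates. So $\prod_p\mathcal K_p(G')$ is a compact open subgroup of $\mathbf A_{G'}(\mathbb A_f)$. We have $N_\Q\cap N_p=N_{(p)}$ and $\bigcap_pN_{(p)}=N$. Hence the rational points of this compact group are exactly the automorphisms of $G'$ that preserve $N$ and induce the identity on $G'/N$.

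Now take $G'=N\langle u\rangle$. The group $\mathbf D=\mathbf A_{G'}$ acts on $X=\prod_i\mathbf Nu_i$. Let $\mathbf A$ be the image of the restriction morphism $\mathbf A_G\to\mathbf D$. Let $\mathbf B$ be the set of elements of $\mathbf D$ that normalize $\mathbf A$ and send $u$ into the orbit $\mathbf A\cdot u$. It is the product of $\mathbf A$ with the stabilizer of $u$ in the normalizer of $\mathbf A$, so it is a $\Q$-subgroup of $\mathbf D$. Let $\Lambda$ be the arithmetic subgroup of $\mathbf B$ defined by the groups $\mathcal K_p(G')\cap\mathbf B(\Q_p)$.

\emph{Step 3: finitely many $\Lambda$-orbits.}
Let $v$ satisfy $(*)$. Each $\alpha_p$ has the form $\mathrm{ad}(g_p)\circ a_p$, with $g_p\in G$ and $a_p\in\mathbf A_G(\Q)$. Conjugating $v$ by an element of $G$ preserves $(*)$, so we may assume that $v=a_2(u)$. Then $v\in\mathbf A\cdot u$, and $u$ and $v$ have the same image in $Q^k$.

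It follows that every $\alpha_p$ induces the identity on $G'/N$, and so restricts to an element of $\mathbf D(\Q)$. This element normalizes $\mathbf A$, because $\mathrm{ad}(g_p)$ normalizes $\mathbf A_G$. It sends $u$ to $v$, so it belongs to $\mathbf B(\Q)$. It also belongs to $\mathcal K_p(G')$, because $\alpha_p$ preserves $G_{(p)}$. By Theorem \ref{arith}(1), the tuples $v$ normalized in this way lie in finitely many $\Lambda$-orbits.

\emph{Step 4: from $\Lambda$ to $\Aut(G)$.}
Fix one of these tuples $v$, and let $\mathbf S$ be its stabilizer in $\mathbf B$. The group $\mathbf B$ preserves the orbit $\mathbf A\cdot v=\mathbf A\cdot u$, so the multiplication map $\mathbf A\rtimes\mathbf S\to\mathbf B$ is surjective. Put $\Lambda'=\Lambda\cap\mathbf A$, which is normal in $\Lambda$. By Theorem \ref{arith}(2), the group $\Lambda'(\Lambda\cap\mathbf S)$ has finite index in $\Lambda$. Therefore $\Lambda\cdot v$ is a finite union of $\Lambda'$-orbits.

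Finally, apply Theorem \ref{arith}(2) to $\mathbf A_G\to\mathbf A$. The automorphisms of $G$ that preserve $N$ and induce the identity on $Q$ restrict to a subgroup of finite index in $\Lambda'$. Hence $\Lambda\cdot v$ meets only finitely many $\Aut(G)$-orbits. Together with Step 3, this completes the proof.
\end{proof}

\end{document}
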